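\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\odd}{{\mathrm o}}
\newcommand{\bip}{{\mathrm b}}
\numberwithin{equation}{section}
\title{\large\bfseries Primality and Factorization of Direct Products of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of factoring a graph over the direct product in
the two cases left open by Imrich in 1998. For connected bipartite graphs,
primality is coNP-complete, even at maximum degree three and large girth. For
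nonbipartite graphs that need not be connected, primality and prime
factorization are polynomially equivalent to graph isomorphism. More
precisely, a nonbipartite graph has only polynomially many decompositions into
two factors, and all of them can be listed in polynomial time with an
isomorphism oracle. These results answer two questions of Calderoni, Margara
and Marzolla.
\end{abstract}

\section{Introduction}
Graphs are finite and undirected, with loops allowed and no multiple edges.
A graph without loops is \emph{simple}, and a graph with a loop is
nonbipartite. The degree of a vertex is its number of neighbours. We write
$A+B$ for disjoint union. The \emph{direct product} $A\times B$ has vertex set
$V(A)\times V(B)$, with $(a,b)\sim(a',b')$ when $a\sim a'$ and $b\sim b'$.
A \emph{factor pair} of $G$ is a pair $(A,B)$ of isomorphism types with
$A\times B\cong G$. A graph of order at least two is \emph{composite} if it
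has a factor pair in which both orders are at least two, and \emph{prime}
otherwise.

McKenzie \cite{mckenzie} proved that a connected nonbipartite graph has a
unique prime factorization, and Imrich \cite{imrich} computed it in polynomial
time. Imrich ended his paper by asking how these results extend to connected
bipartite graphs and to disconnected graphs. Uniqueness fails in both classes;
see \cite{handbook}.

Calderoni, Margara and Marzolla \cite{cmm} took up the algorithmic question.
They proved that primality testing for disconnected nonbipartite graphs is at
least as hard as graph isomorphism. They left open whether connected bipartite
graphs can be tested in polynomial time, and whether primality testing reduces
back to graph isomorphism.

On the structural side, Hammack and Puffenberger \cite{hp} showed that the
bipartite prime factor of a connected bipartite graph is unique. Wang
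\cite[Theorem~1.3]{wang} proved unique factorization of connected twin-free
bipartite graphs for the product that respects an ordered bipartition.
The closest hardness result is due to Lalonde \cite{lalonde}, who proved that
it is NP-complete to decide whether a bipartite graph has an involution
interchanging its sides. Such an involution gives a factor $K_2$, but a graph
without one may still be composite.

\begin{theorem}[Bipartite graphs]\label{thm:bipartite}
For every fixed $g$, primality is coNP-complete for connected bipartite graphs
of maximum degree three and girth at least $g$. For such graphs of order $n$
it can be decided in time $2^{O(n)}$. It cannot be decided in time $2^{o(n)}$
unless the Exponential Time Hypothesis fails.
\end{theorem}

A single nonbipartite component changes the answer. The next theorem places no
restriction on the remaining components.

\begin{theorem}[Nonbipartite graphs]\label{thm:nonbipartite}
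A nonbipartite graph of order $n\ge2$ has at most $n^7$ factor pairs. They can
be listed in deterministic polynomial time with an oracle for graph
isomorphism. For nonbipartite graphs, testing primality and finding a prime
factorization are both equivalent to graph isomorphism under polynomial-time
Turing reductions.
\end{theorem}

\begin{corollary}\label{cor:time}
A nonbipartite graph can be factored into primes in quasipolynomial time. If
its maximum degree is bounded, polynomial time suffices.
\end{corollary}

All three statements remain true if graphs and factors are required to be
simple. The first question of \cite{cmm} thus has a negative answer unless
$\mathrm P=\mathrm{NP}$. The second has a positive answer for nonbipartite
graphs. For arbitrary graphs a positive answer would make graph isomorphism
NP-hard under Turing reductions, and so collapse the polynomial hierarchy
\cite{schoening}.

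For Theorem~\ref{thm:nonbipartite}, we represent a graph by two multiplicative
invariants: its nonbipartite part and its double cover with ordered sides
(Lemma~\ref{lem:double}). Walk counts turn products of connected bipartite
graphs with ordered sides into Cartesian products (Lemma~\ref{lem:skeleton}).
This gives an efficient unique factorization that also allows twins
(Theorem~\ref{thm:bigraph}). Both invariants then become sparse polynomials of
logarithmic degree, whose nonnegative factors can be listed
(Lemma~\ref{lem:polynomial}).

For Theorem~\ref{thm:bipartite}, we prove a subcubic, linear-size form of
Lalonde's theorem. Linear equations over $\mathbb F_2$ restrict the
automorphisms of a coloured graph, and the requirement of order two adds
quadratic equations (Lemma~\ref{lem:coloured}). At maximum degree three, an
involution interchanging the sides is the only way for a connected bipartite
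graph to be composite (Lemma~\ref{lem:subcubic}).

The degree in Theorem~\ref{thm:bipartite} cannot be lowered, and the count in
Theorem~\ref{thm:nonbipartite} fails for bipartite graphs. We close with
examples for both statements.

\section{Doubles and polarities}
We use Weichsel's theorem \cite{weichsel}, \cite[Theorem~5.9]{handbook}: the
product of two connected graphs, each with an edge, is connected exactly when
at least one is nonbipartite. A product of two graphs has an odd closed walk
exactly when both factors have one.

A \emph{bigraph} $P$ is a bipartite graph without isolated vertices, together
with an ordered bipartition $(P_0,P_1)$. We regard $E(P)$ as a subset of
$P_0\times P_1$. Isomorphisms of bigraphs preserve each side, and $U(P)$
denotes the underlying graph. The product $P\otimes Q$ has sides
$P_0\times Q_0$ and $P_1\times Q_1$, with coordinatewise adjacency. It is the
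fibre product of \cite{wang}, and its unit is a single edge. Factors of a
connected bigraph are connected. A product of connected bigraphs is also
connected, since walks of the same parity can be padded to the same length.

The \emph{double} $\widehat A$ of a graph $A$ without isolated vertices has two
copies of $V(A)$ as its sides, with $(x,y)$ an edge when $x\sim y$ in $A$.
Write $A^\odd$ and $A^\bip$ for the unions of the nonbipartite and the
bipartite components of $A$.

\begin{lemma}\label{lem:double}
For graphs $A,B$ without isolated vertices,
\begin{align}
 \widehat{A\times B}&\cong\widehat A\otimes\widehat B,\qquad
 (A\times B)^\odd=A^\odd\times B^\odd,\label{eq:multiplicative}\\
 U(\widehat A)&\cong(A^\odd\times K_2)+A^\bip+A^\bip.\label{eq:recover}
\end{align}
In particular, $A^\odd$ and $\widehat A$ determine $A$ up to isomorphism.
\end{lemma}
\beg{proof}
The first identity is immediate from the definitions. The product of two
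nonbipartite components is connected and nonbipartite, whereas any product
with a bipartite component is bipartite. This gives the second identity.
Finally, $U(\widehat A)=A\times K_2$, and $Z\times K_2\cong Z+Z$ for bipartite
$Z$. Comparing component multiplicities in \eqref{eq:recover} recovers
$A^\bip$.
\end{proof}

A \emph{polarity} of $P$ is an automorphism $\pi$ of $U(P)$ of order two that
interchanges the sides. It defines a graph $A_\pi$ on $P_0$, in which $x\sim y$
when $x\sim\pi(y)$ in $P$. This relation is symmetric because $\pi^2=1$, and
$\widehat{A_\pi}\cong P$. Conversely, interchanging the two copies of each
vertex is a polarity of any double. Thus
\begin{equation}\label{eq:polarity}
 P\text{ is a double}\quad\Longleftrightarrow\quad P\text{ has a polarity}.
\end{equation}
The graph $A_\pi$ is simple exactly when $\pi$ sends no vertex to a neighbour.

\section{Factorization of connected bigraphs}
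We need the coordinate form of Cartesian prime factorization
\cite[Theorems~6.6 and~6.8]{handbook}. A connected simple graph $S$ has
\emph{prime coordinates} $V(S)=\prod_{i\in I}X_i$, with $|X_i|\ge2$, such that
every representation of $S$ as a Cartesian product is obtained by grouping
these coordinates and renaming the vertices of each factor. They can be
computed in polynomial time \cite{fhs}. A graph of order one has no
coordinates.

Two vertices are \emph{twins} if they have the same neighbourhood. The passage
from a twin-free direct product to an auxiliary Cartesian product is the
skeleton method of Feigenbaum and Sch\"affer \cite{fs} and Imrich
\cite{imrich}. We construct a skeleton on each side of a bigraph.

\begin{lemma}\label{lem:skeleton}
Let $P$ be a connected twin-free bigraph. For $s=0,1$, one can compute in
polynomial time a connected simple graph $S_s$ on $P_s$ with the following
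property. For every decomposition $P=Q^1\otimes\cdots\otimes Q^k$, the graph
$S_s$ is a Cartesian product of graphs on $Q^1_s,\ldots,Q^k_s$.
\end{lemma}
\begin{proof}
By symmetry, take $s=0$. Let $M$ be the $P_0\times P_1$ adjacency matrix. Put
$j=|P_0|$ and
\[
 K=(MM^{\mathsf T})^j,\qquad
 \rho(x,y)=\frac{K_{xx}K_{yy}}{K_{xy}^2}.
\]
The matrix $MM^{\mathsf T}$ has positive diagonal and connected support, so
every entry of $K$ is positive. Since $K$ is positive semidefinite,
$\rho(x,y)\ge1$. If equality holds, then $e_x-ce_y$ belongs to
$\ker K=\ker M^{\mathsf T}$ for some real $c$. The nonzero zero--one rows of
$M$ indexed by $x,y$ are then proportional, hence equal. As there are no
twins,
\begin{equation}\label{eq:separation}
 \rho(x,y)>1\qquad(x\ne y).
\end{equation}

Call $z\notin\{x,y\}$ a \emph{witness} for distinct $x,y$ if
$\rho(x,z)\rho(z,y)\le\rho(x,y)$. Join $x,y$ in $S_0$ when they have no
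witness. The entries of $K$ have polynomially many bits, so $S_0$ can be
computed in polynomial time. By \eqref{eq:separation}, a witness makes both
$\rho(x,z)$ and $\rho(z,y)$ smaller than $\rho(x,y)$. Induction over the
finitely many values of $\rho$ shows that $S_0$ is connected.

Now fix a decomposition. Its factors are connected and twin-free. Define
$\rho_h$ on $Q^h_0$ as above, with the same exponent $j$. The matrix $M$ is the
Kronecker product of the factor matrices, so
\[
 \rho(x,y)=\prod_{h=1}^k\rho_h(x_h,y_h).
\]
Suppose that $x,y$ differ in at least two coordinates. Replacing one of these
coordinates of $x$ by that of $y$ gives a witness. Suppose instead that they
differ only in coordinate $h$. A witness $z$ then satisfies
\[
 \rho_h(x_h,z_h)\rho_h(z_h,y_h)\prod_{l\ne h}\rho_l(x_l,z_l)^2
 \le\rho_h(x_h,y_h).
\]
If $z_h\in\{x_h,y_h\}$, this forces $z_l=x_l$ for all $l\ne h$, contrary to
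$z\notin\{x,y\}$. Hence $z_h$ is a witness for $x_h,y_h$. Conversely, a witness
for $x_h,y_h$ gives one for $x,y$ by keeping the other coordinates. Thus $S_0$
is the Cartesian product of the graphs defined by the $\rho_h$.
\end{proof}

A connected bigraph other than the unit is \emph{prime} if it is not a product
of two nonunits. The twin-free case of the uniqueness assertion below is due
to Wang \cite{wang}.

\begin{theorem}\label{thm:bigraph}
Every connected bigraph is a product of prime bigraphs, uniquely up to order
and isomorphism. The factors can be computed in polynomial time.
\end{theorem}
\begin{proof}
A factorization exists because $|P_0||P_1|$ is multiplicative and is at least
two for every nonunit.

\emph{Step 1: remove twins.}
Let $\overline P$ be the quotient of $P$ by its twin classes, and let $w$ give
the size of each class. The weighted bigraph $(\overline P,w)$ determines $P$.
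Neighbourhoods are nonempty, so the twin classes of a product are the products
of twin classes. Quotients and weights are therefore multiplicative.

Let $c_s$ be the greatest common divisor of the weights on side $s$. These two
integers are multiplicative as well. Call $P$ \emph{primitive} if $c_0=c_1=1$.
Dividing the weights by $c_0,c_1$ gives a unique expression
$P\cong K_{c_0,c_1}\otimes P'$ with $P'$ primitive, and this expression
respects products. The complete bigraphs factor uniquely into the stars
$K_{p,1}$ and $K_{1,p}$ with $p$ prime, which trial division finds. We may
therefore assume that $P$ is primitive. Its factors are then primitive, and
only the unit has a single edge as its quotient.

\emph{Step 2: splitting sets form a Boolean algebra.}
Apply Lemma~\ref{lem:skeleton} to $\overline P$. Let $I$ be the disjoint union
of the sets of prime coordinates of $S_0$ and $S_1$. Then
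\[
 \overline P_0\times\overline P_1=\prod_{i\in I}X_i,\qquad
 2^{|I|}\le|P_0||P_1|.
\]
Fix an edge $o=(o_0,o_1)$ of $\overline P$. Consider three functions of
$z=(x,y)$: the indicator of $E(\overline P)$, the ratio $w(x)/w(o_0)$, and the
ratio $w(y)/w(o_1)$. Each equals one at $o$. For $J\subseteq I$, let $z_J$
agree with $z$ on $J$ and with $o$ elsewhere. Say that $J$ \emph{splits} if
each of the three functions satisfies
\begin{equation}\label{eq:split}
 f(z)=f(z_J)f(z_{I\setminus J})\qquad\text{for all }z.
\end{equation}
The empty set splits, and so does the complement of a splitting set. If $J,J'$
split and $D=J\cap J'$, then
\[
 f(z_J)=f(z_D)f(z_{J\setminus D}),\qquad
 f(z_{I\setminus D})=f(z_{J\setminus D})f(z_{I\setminus J}).
\]
Together with \eqref{eq:split}, these show that $D$ splits. The minimal
nonempty splitting sets, or \emph{atoms}, thus partition $I$. Testing all
subsets finds them in polynomial time.

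\emph{Step 3: identify the factors.}
Take a partition of $I$ into nonempty splitting sets. By \eqref{eq:split}, each
of the three functions is a product of functions of the separate blocks.
Hence $E(\overline P)$ is the product of its projections to the blocks. On each
side, $w$ is proportional to a product of positive rational functions of the
blocks. Scale each of these to have integer values with greatest common
divisor one. Their product also has greatest common divisor one, so it equals
$w$. This normalization is unique. The partition therefore determines a
factorization of $P$ into primitive nonunits, and refining a block decomposes
the corresponding factor.

Conversely, a factorization of $P$ into nonunits decomposes $\overline P$.
By Lemma~\ref{lem:skeleton}, it groups $I$ into nonempty blocks. Edges and
weights are multiplicative, so these blocks split, and the preceding
construction returns the given factors. If all factors are prime, every block
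is an atom. The atoms thus give the only prime factorization.
\end{proof}

\section{Nonnegative polynomial factors}
Disjoint unions of products are naturally encoded by polynomials with
nonnegative integer coefficients; see \cite{woestijne}. The number of variables
can be large, so we reduce to two variables while retaining the degree bound.
A polynomial in $\mathbb Q[t,y]$ can be factored deterministically in time
polynomial in its degree and the bit length of its coefficients
\cite{kaltofen,lll}. Write $\mathbb N=\{0,1,2,\ldots\}$.

\begin{lemma}\label{lem:polynomial}
Let $0\ne F\in\mathbb N[x_1,\ldots,x_s]$, and let $N\ge2$ be an integer with
\[
 s\le N,\qquad F(1,\ldots,1)\le N,\qquad \deg F\le\log_2N.
\]
There are at most $N^2$ pairs $F_1,F_2\in\mathbb N[x_1,\ldots,x_s]$ with
$F=F_1F_2$. They can be listed in deterministic time $N^{O(1)}$.
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the set of exponent vectors of the monomials dividing some
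monomial of $F$. There are at most $N$ monomials in $F$, each with at most
$2^{\deg F}\le N$ divisors, so $|\mathcal D|\le N^2$. No cancellation occurs in
$F_1F_2$. Both factors are therefore supported on $\mathcal D$.

We first choose $k_1,\ldots,k_s\in\{1,\ldots,N^4\}$ so that
$\alpha\mapsto\sum_i k_i\alpha_i$ is injective on $\mathcal D$. Choose them in
order, requiring that vectors which differ in the first $i$ coordinates have
different sums over those coordinates. At step $i$, a pair with equal $i$th
coordinates imposes no new condition. Every other pair excludes at most one
value of $k_i$. There are fewer than $N^4$ pairs, so a value remains.

For a polynomial $R$, put
\[
 \widetilde R(t,y)=R(t+y^{k_1},\ldots,t+y^{k_s}).
\]
If $R$ is nonzero and has nonnegative integer coefficients, then
$\widetilde R$ has degree $\deg R$ in $t$. Its leading coefficient in $t$ is
the sum of the top-degree coefficients of $R$. This is a positive integer not
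exceeding $R(1,\ldots,1)$.

Factor $\widetilde F$ in $\mathbb Q[t,y]$. Its leading coefficient in $t$ is
constant, so every irreducible factor has positive degree in $t$ and can be
made monic in $t$. There are at most $\deg F$ such factors, counted with
multiplicity. Hence $\widetilde F$ has at most $N$ monic divisors.

If $F=F_1F_2$, then $\widetilde F_1$ is one of these divisors multiplied by an
integer in $\{1,\ldots,N\}$. By the choice of the $k_i$, the polynomial
$\widetilde F_1(0,y)$ determines $F_1$. We obtain at most $N^2$ candidates for a
factor. Keep the pairs of candidates with nonnegative integer coefficients
whose product is $F$. Since $F_1$ determines $F_2$, at most $N^2$ pairs remain.
\end{proof}

\section{Completion of the nonbipartite case}
We allow the isomorphism oracle to compare graphs with loops, and bigraphs.
These are instances of vertex-coloured graph isomorphism, which reduces to the
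uncoloured problem.

\begin{proof}[Proof of Theorem~\ref{thm:nonbipartite}]
Let $G$ be nonbipartite of order $n$. Write $G'$ for the graph obtained by
deleting its isolated vertices.

\emph{Step 1: factor the two invariants.}
By the theorems of Weichsel and McKenzie, the graphs all of whose components
are nonbipartite form a polynomial semiring over $\mathbb N$ under $+$ and
$\times$. Its variables are the connected nonbipartite primes. Factor each
component of $G^\odd$ by Imrich's algorithm, and use the oracle to identify
isomorphic primes. This gives the polynomial of $G^\odd$, which is nonzero
because $G$ is nonbipartite. A component of order $r$ has at most $\log_2r$
prime factors, so Lemma~\ref{lem:polynomial} applies with $N=n$. It lists at
most $n^2$ pairs $(X,Y)$ with
\[
 X\times Y\cong G^\odd.
\]

By Theorem~\ref{thm:bigraph}, bigraphs form a polynomial semiring in the same
way, and we can compute the polynomial of $\widehat{G'}$. This bigraph has at
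most $n$ components. A component $P$ has at most $\log_2(|P_0||P_1|)$ prime
factors, so at most $2n$ variables occur. Lemma~\ref{lem:polynomial}, with
$N=n^2$, lists at most $n^4$ pairs $(P,Q)$ with
\begin{equation}\label{eq:double-pairs}
 P\otimes Q\cong\widehat{G'}.
\end{equation}
Each listed factor is no larger than its product, so it can be written out
explicitly.

\emph{Step 2: recover the graphs.}
For each choice of one pair from each list, use the oracle to compare
component multiplicities. This finds the unique graphs $Z,W$, if they exist,
such that
\[
 U(P)\cong(X\times K_2)+Z+Z,\qquad U(Q)\cong(Y\times K_2)+W+W.
\]
Keep $(X+Z,Y+W)$ if its product is isomorphic to $G'$. Every factor pair
$(A,B)$ of $G'$ is obtained. Indeed, \eqref{eq:multiplicative} places
$(A^\odd,B^\odd)$ and $(\widehat A,\widehat B)$ on the two lists, and
\eqref{eq:recover} then gives $Z\cong A^\bip$ and $W\cong B^\bip$. Thus $G'$
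has at most $n^6$ factor pairs.

\emph{Step 3: restore the isolated vertices.}
For arbitrary graphs, $(A\times B)'=A'\times B'$. The factor pairs of $G$ are
therefore obtained from those of $G'$ by adding isolated vertices until the
two orders have product $n$. There are at most $n$ choices of orders. This
proves the bound $n^7$ and completes the listing algorithm.

The list decides primality. Factors of a nonbipartite graph are nonbipartite,
so recursion gives a prime factorization after at most $\log_2n$ splittings.
For simple factors, discard the pairs containing a loop.

\emph{Step 4: reduce from graph isomorphism.}
This direction is due to \cite{cmm}; we give a short variant that also covers
simple factors. Let $X,Y$ be simple graphs of order $r$. Choose a prime $p$
with $r+5<p\le2(r+5)$, and let $X^+,Y^+$ be their joins with $K_{p-r}$. These
graphs are connected, nonbipartite and of prime order. Passing to complements
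shows that $X^+\cong Y^+$ exactly when $X\cong Y$. Put
\begin{equation}\label{eq:gi-instance}
 G=(K_3\times X^+)+(K_5\times Y^+).
\end{equation}
If $X\cong Y$, then $G\cong(K_3+K_5)\times X^+$. Otherwise $G$ corresponds to a
polynomial $ux+vy$ in four distinct variables. No factor of $G$ has a bipartite
component, so a factor pair gives a factorization of $ux+vy$ over $\mathbb N$.
Evaluation at $(1,1,1,1)$ shows that one factor is a monomial with coefficient
one. It divides both terms and hence equals one. Thus $G$ is prime.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:time}]
Babai's algorithm \cite{babai} answers each oracle call in quasipolynomial
time. For the second assertion, a factor of a graph or bigraph without isolated
vertices has maximum degree at most that of the product. In Step~2 we may also
reject, without an oracle call, any product whose maximum degree exceeds that
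of $G$. All calls then concern graphs of bounded degree, for which isomorphism
is decidable in polynomial time \cite{luks}.
\end{proof}

The same polynomial argument treats disconnected graphs for the other two
standard commutative products.

\begin{corollary}
Primality of simple graphs with respect to the Cartesian product, and with
respect to the strong product, is polynomial-time Turing equivalent to graph
isomorphism.
\end{corollary}
\begin{proof}
Both products preserve connectedness and distribute over disjoint union. For
both, connected graphs have unique prime factorizations \cite{handbook},
computable in polynomial time \cite{fhs,fs}. Apply
Lemma~\ref{lem:polynomial} as in Step~1. For the converse, use
\eqref{eq:gi-instance} with the relevant product.
\end{proof}

For a bipartite graph, $G^\odd$ is empty and carries no information. The list
\eqref{eq:double-pairs} is still available, and it isolates the remaining
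difficulty.

\begin{proposition}\label{prop:bipartite-list}
Let $G$ be bipartite of order $n$, without isolated vertices. With an
isomorphism oracle, one can list in polynomial time at most $n^4$ pairs $(P,B)$,
where $P$ is a bigraph and $B$ is a bipartite graph, with the following
property. For any graph $A$ without isolated vertices and any bipartite $B$,
we have $A\times B\cong G$ exactly when $(\widehat A,B)$ is on the list.
\end{proposition}
\begin{proof}
For each pair $(P,Q)$ in \eqref{eq:double-pairs}, find $B$ with
$U(Q)\cong B+B$, if it exists. Keep $(P,B)$ when $\widehat B\cong Q$. For
bipartite $B$, both $A\times B$ and $G$ are bipartite. By
Lemma~\ref{lem:double}, they are isomorphic exactly when
$\widehat A\otimes\widehat B\cong\widehat G$.
\end{proof}

By \eqref{eq:polarity}, it remains only to decide which of the listed bigraphs
have polarities. We show next that this step is hard.

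\section{Involutions of coloured graphs}
An instance of \emph{positive one-in-three satisfiability} is a list of clauses
$R(x,y,z)$, each on three distinct Boolean variables. A solution gives exactly
one variable in each clause the value one. This problem is NP-complete
\cite{schaefer}.

We recall the standard reduction because its size matters. Replace each clause
$a\vee b\vee c$ of a 3-CNF formula by
\[
 R(\bar a,r_1,r_2),\qquad R(b,r_2,r_3),\qquad R(\bar c,r_3,r_4),
\]
with new variables $r_i$. Treat $x,\bar x$ as separate variables and add
$R(x,\bar x,f)$. The clauses $R(f,f',t)$, $R(f,f'',t)$ and $R(f',f'',t)$ force
$f=0$. The size grows linearly. By the sparsification lemma \cite{ipz}, the
Exponential Time Hypothesis therefore excludes running time $2^{o(q)}$ on
instances with $q$ clauses.

Automorphisms of a coloured graph are required to preserve colours. The
four-vertex equation class below is the parity gadget of Cai, F\"urer and
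Immerman \cite{cfi}.

\begin{lemma}\label{lem:coloured}
Consider an instance with $q\ge1$ clauses, and let $\mathcal X$ be the set of
variables occurring in it. One can construct in polynomial time a connected
simple graph $\Sigma$ of order $O(q)$, properly coloured by $1,\ldots,18$, such
that:
\begin{enumerate}
\item each vertex has at most two neighbours of any one colour, and exactly
two vertices $e^0,e^1$ have colour $18$;
\item there is a homomorphism $\beta:\Aut(\Sigma)\to\mathbb F_2^{\mathcal X}$
that maps the involutions interchanging $e^0,e^1$ onto the set of solutions.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: construct the classes.}
A \emph{bit} $b$ is a class of two vertices $b^0,b^1$. For a clause
$c=R(x,y,z)$, take five bits $x_c,y_c,z_c,t_c,e_c$. For each of the triples
\[
 (b_1,b_2,b_3)=(x_c,y_c,t_c),\quad(t_c,z_c,e_c),
\]
add an \emph{equation class} consisting of the four vectors
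$(i,j,k)\in\mathbb F_2^3$ with $i+j+k=0$. Join $(i,j,k)$ to
$b_1^i,b_2^j,b_3^k$.

Also add an 8-cycle $u_0,\ldots,u_7$ for $c$. Its even and odd vertices form
two classes. Join $u_{2i}$ to $x_c^i$ and $u_{2i+1}$ to $y_c^i$, reading
superscripts modulo two.

For each variable, arrange its bits from the different clauses in a sequence.
Arrange the bits $e_c$ in a sequence as well, and call the first one $e$.
Whenever $b,b'$ are consecutive, join $b^i$ to $(b')^i$ for $i=0,1$. The
vertices belonging to one clause induce a connected graph, and the sequence of
the $e_c$ links the clauses. Hence $\Sigma$ is connected.

\emph{Step 2: colour the classes.}
Each class is independent and is adjacent to at most four other classes.
Colour the classes greedily with $17$ colours so that classes at distance one
or two receive different colours. Then recolour $e$ with $18$. A vertex has at
most two neighbours in any class, which proves the first assertion.

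If $X,Y$ are adjacent classes, then $Y$ consists exactly of the neighbours of
$X$ having the colour of $Y$. An automorphism preserving $X$ thus preserves
$Y$. Starting from $e$, we find that every automorphism $\alpha$ preserves every
class. Define $\beta_b\in\mathbb F_2$ by $\alpha(b^i)=b^{i+\beta_b}$. These
values agree along each sequence of bits. They therefore define a homomorphism
$\beta$ to $\mathbb F_2^{\mathcal X}$.

\emph{Step 3: determine the involutions.}
The equation classes force
\begin{equation}\label{eq:linear}
 \beta_x+\beta_y+\beta_{t_c}=0,\qquad \beta_{t_c}+\beta_z+\beta_e=0.
\end{equation}
On the 8-cycle, $\alpha$ preserves parity, so its action on the indices has one
of two forms:
\begin{equation}\label{eq:dihedral}
 \begin{array}{c|c}
  \text{action}&(\beta_x,\beta_y)\\ \hline
  k\mapsto k+2j&(j,j)\\
  k\mapsto 2j-k&(j,j+1)
 \end{array}.
\end{equation}
Thus $\beta_x=\beta_y=1$ requires a rotation of order four. If $\alpha$ is an
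involution with $\beta_e=1$, then $\beta_x+\beta_y+\beta_z=1$ and
$\beta_x\beta_y=0$. Exactly one of the three values is one, so $\beta(\alpha)$
is a solution.

Conversely, start with a solution. Put $\beta_e=1$ and
$\beta_{t_c}=\beta_x+\beta_y$, so that \eqref{eq:linear} holds. Flip the bits
accordingly, and translate each equation class by
$(\beta_{b_1},\beta_{b_2},\beta_{b_3})$. On an 8-cycle use the identity, the
reflection $k\mapsto2-k$, or the reflection $k\mapsto-k$, according as
$(\beta_x,\beta_y)$ is $(0,0)$, $(1,0)$ or $(0,1)$. By \eqref{eq:dihedral},
this is an automorphism. It has order two and gives the prescribed solution.
\end{proof}

\section{Subcubic bipartite graphs}
A connected bipartite graph has a unique bipartition up to order, so its
polarities are well defined.

\begin{lemma}\label{lem:subcubic}
Let $G$ be connected and bipartite, of order at least three and maximum degree
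at most three. Then $G$ is composite if and only if it has a polarity. It is a
product of two simple graphs if and only if it has a polarity that sends no
vertex to a neighbour.
\end{lemma}
\begin{proof}
Suppose $G\cong A\times B$, with both orders at least two. The factors are
connected. By Weichsel's theorem we may assume that $A$ is nonbipartite, and
then $B$ is bipartite. Every connected graph of order at least two, other than
$K_2$, has a vertex of degree at least two. This applies to $A$. Degrees
multiply in a direct product, so $B\cong K_2$. Both assertions now follow from
\eqref{eq:polarity} and the description of the loops of $A_\pi$.
\end{proof}

\begin{proposition}\label{prop:construction}
Fix $g$, and let $\Sigma$ be as in Lemma~\ref{lem:coloured}. One can construct
in polynomial time a connected bipartite graph $G$ of order $O(q)$, maximum
degree three and girth at least $g$, with the following properties. There is a
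homomorphism $\Aut(G)\to\Aut(\Sigma)$ that maps the polarities of $G$ onto the
involutions interchanging $e^0,e^1$. No polarity of $G$ sends a vertex to a
neighbour.
\end{proposition}
\begin{proof}
\emph{Step 1: reduce the degrees.}
Replace each vertex $v$ of $\Sigma$ by a cycle $v_1,\ldots,v_{19}$. Attach a new
vertex $v'_j$, called a \emph{port}, to each $v_j$. For an edge $uv$ of $\Sigma$
in which $u$ has colour $i$ and $v$ has colour $j$, join $u'_j$ to $v'_i$.
Each port now has degree at most three. Attach a leaf $v''_j$ to every port
$v'_j$ of degree two.

The resulting graph $\Gamma$ is connected and nonbipartite, and all its degrees
are one or three. If $v$ has colour $i$, colour $v_j,v'_j,v''_j$ by
$(i,j,0),(i,j,1),(i,j,2)$, respectively. This colouring is proper. Every
automorphism of $\Sigma$ induces one of $\Gamma$.

\emph{Step 2: tie the sides to the bit $e$.}
Put $H=\Gamma\times K_2$, with vertices $(x,s)$ for $s\in\mathbb F_2$. This
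graph is connected and bipartite, with sides given by $s$. Let $(x,s)$ inherit
the colour of $x$, except that the four leaves
\[
 \bigl((e^a)'_{19},s\bigr),\qquad a,s\in\mathbb F_2,
\]
receive one of two new colours according to the value of $a+s$.

The odd cycle replacing $v$ lifts to a single cycle $Z_v$ of length $38$.
These cycles are the components induced by the vertices with colours
$(i,j,0)$. An automorphism $\phi$ of $H$ therefore permutes them; write
$\phi(Z_v)=Z_{\alpha(v)}$. The permutation $\alpha$ preserves colours. It also
preserves adjacency, since $u\sim v$ exactly when a lifted port at $Z_u$ is
adjacent to one at $Z_v$. Thus $\phi\mapsto\alpha$ is a homomorphism to
$\Aut(\Sigma)$.

Let $\phi$ be a colour-preserving polarity. Then $\alpha^2=1$. A vertex of
$Z_v$ is determined by its colour and side, so
\[
 \phi(v_j,s)=(\alpha(v)_j,s+1),\qquad
 \phi(v'_j,s)=(\alpha(v)'_j,s+1).
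\]
Preservation of the two new colours gives $\alpha(e^a)=e^{a+1}$. Conversely,
if an involution $\alpha$ interchanges $e^0,e^1$, then
$(x,s)\mapsto(\alpha(x),s+1)$ is a colour-preserving polarity inducing it.

\emph{Step 3: remove the colours.}
Assign distinct odd integers, all at least $\max\{g,3\}$, to the unordered
pairs of colours. Replace each edge of $H$ by a path of the length assigned to
the colours of its ends, and call the result $G$. The number of colours is
bounded, so $G$ has order $O(q)$. It has maximum degree three and girth at least
$g$. The path lengths are odd, so its bipartition extends that of $H$.

The vertices of $H$ are exactly the vertices of $G$ whose degree is not two.
Automorphisms of $G$ therefore correspond to automorphisms of the uncoloured
graph $H$ that preserve the colour pair of every edge. Such a map preserves
the vertex colours as well. Indeed, a vertex of $Z_v$ has neighbours of
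different colours, so its own colour is the only one common to all its incident
pairs. If the colour of one end of an edge is preserved, so is that of the
other, and $H$ is connected. Hence $\Aut(G)$ is the automorphism group of the
coloured graph $H$, and the polarities correspond.

Finally, a polarity sending a vertex to a neighbour would reverse an edge of
$G$, and hence reverse one of the inserted paths. This is impossible because
the ends of that path have different colours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
Two factors and an isomorphism certify that a graph is composite, so primality
belongs to coNP. Given a one-in-three instance with $q$ clauses, construct $G$
by Lemma~\ref{lem:coloured} and Proposition~\ref{prop:construction}. The
instance has a solution exactly when $G$ has a polarity. By
Lemma~\ref{lem:subcubic}, this happens exactly when $G$ is composite, and the
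factors are then simple. This proves coNP-hardness under both conventions.
Since $G$ has order $O(q)$, an algorithm with running time $2^{o(n)}$ would
contradict the Exponential Time Hypothesis.

For the upper bound, fix a rooted spanning tree of a connected subcubic graph.
An automorphism has at most $n$ choices for the image of the root, and at most
three for each further vertex once its parent has been mapped. Test these
$n3^{n-1}$ candidates and apply Lemma~\ref{lem:subcubic}.
\end{proof}

At maximum degree two, the connected bipartite graphs are the paths and even
cycles. Every even cycle, and every path of even order at least four, has a
reflection that is a polarity. A path of odd order has sides of different
sizes. Lemma~\ref{lem:subcubic} thus decides primality at once, and three is the
least degree for which Theorem~\ref{thm:bipartite} can hold.

For the number of factor pairs, apply the construction to $q$ clauses on
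pairwise disjoint sets of variables. There are $3^q$ solutions, each giving a
polarity $\pi$ and a factor pair $(A_\pi,K_2)$. An isomorphism
$A_\pi\to A_{\pi'}$ lifts to an automorphism of $G$ conjugating $\pi$ to $\pi'$.
Conjugate elements have the same image in the abelian group
$\mathbb F_2^{\mathcal X}$, so different solutions give different factor pairs.
Hence a connected subcubic bipartite graph of order $n$ can have
$2^{\Omega(n)}$ factor pairs.

\end{document}
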